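\documentclass[12pt]{article}

\usepackage{amsmath,amssymb,enumerate}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }{\hfill \rule{0.5em}{0.5em}\medskip}

\begin{document}

\title{The problem of Steinhaus with $d$ extra points}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $s(d)$ be the largest $N$ for which there are points $x_1,\dots,x_{N+d}$ in $[0,1)$ such that, for every $n\le N$, each interval $[\frac in,\frac{i+1}n)$ with $0\le i<n$ contains one of the first $n+d$ points. The case $d=0$ is a problem of Steinhaus, and its answer is $s(0)=17$. In 1970, Berlekamp and Graham introduced $s(d)$ and proved that it is always finite. Konyagin showed that it grows linearly, and Anholcer et al.\ placed $s(d)/d$ between $2.25$ and $5.52$ for large $d$. It remained open whether $s(d)/d$ has a limit. We prove that the limit exists and equals $\frac1{1-\ln2}=3.2588\ldots$, and we find the order of the second term:
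\[
s(d)=\frac{d}{1-\ln 2}+\Theta(\sqrt d).
\]
We also show that an infinite sequence can meet all of the intervals of length $\frac1n$ above with its first $\frac{n}{\ln2}-\frac12\sqrt n$ points for all large $n$, and that no sequence can do so with its first $\frac{n}{\ln2}-45\sqrt n$ points.
\end{abstract}

\section{Introduction}

An \emph{$n$-cell} is one of the $n$ intervals $[\frac in,\frac{i+1}n)$ with $0\le i<n$. Let $f$ be a nondecreasing function from the positive integers to the positive integers. A sequence $x_1,\dots,x_{f(N)}$ in $[0,1)$ is \emph{$f$-piercing of order $N$} if, for every $n\le N$, each $n$-cell contains one of $x_1,\dots,x_{f(n)}$. An infinite sequence is \emph{$f$-piercing} if this holds for every $n$. For an integer $d\ge0$, define
\begin{center}
$s(d)=\sup\{N:\text{there is an $(n+d)$-piercing sequence of order $N$}\}$.
\end{center}
More generally, for a real number $\gamma\ge1$ we write $s_\gamma(d)$ for the same supremum with $f(n)=\lfloor\gamma n\rfloor+d$.

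Steinhaus \cite{St} asked whether $s(0)$ is finite, and Schinzel showed that it is (see \cite{St}). The exact value was found by Warmus \cite{Wa} and by Berlekamp and Graham \cite{BG}, who also began the study of $s(d)$ for $d>0$.

\begin{theorem}[Berlekamp, Graham \cite{BG}]
We have $s(0)=17$, and $s(d)$ is finite for every $d$.
\end{theorem}

Their upper bound grows at least exponentially in $d$. Graham \cite{Gr} sketched a proof that $s(d)=O(d^3)$. Levy \cite{Le} completed it and proved $s(d)=\Omega(\sqrt d)$. Konyagin \cite{Ko} then found the order of magnitude by showing that $2d\le s(d)<200d$ for all large $d$. The best previous bounds are the following.

\begin{theorem}[Anholcer et al.\ \cite{An}]\label{old}
The function $s(d)$ satisfies
\[
\left\lfloor\frac{\ln2}{1-\ln2}\,d\right\rfloor\le s(d)\le\frac{1+\ln2}{1-\ln2}\,d+o(d).
\]
Furthermore, an infinite $f$-piercing sequence with $f(n)=\gamma n+o(n)$ exists if and only if $\gamma\ge\frac1{\ln2}$.
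\end{theorem}

The two coefficients in Theorem \ref{old} are $2.258\ldots$ and $5.517\ldots$. This leaves the question of whether $s(d)/d$ converges, and if so, to what. We answer it with matching lower and upper bounds, neither of which has a coefficient from Theorem \ref{old}. We begin with the constructions.

\begin{theorem}\label{lower}
\begin{enumerate}[(i)]
\item For every $d\ge1$ we have $s(d)\ge\lfloor\frac d{1-\ln2}\rfloor$. For all large $d$,
\[
s(d)\ge\frac d{1-\ln2}+\frac{\sqrt d}3.
\]
\item If $1<\gamma<\frac1{\ln2}$, then there is a $c>0$ such that $s_\gamma(d)\ge\frac d{1-\gamma\ln2}+c\sqrt d$ for all large $d$.
\item There is an infinite $f$-piercing sequence with $f(n)\le\frac n{\ln2}-\frac12\sqrt n$ for all large $n$.
\end{enumerate}
\end{theorem}

Each part is best possible apart from the coefficient of the square root.

\begin{theorem}\label{upper}
\begin{enumerate}[(i)]
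\item For all large $d$,
\[
s(d)\le\frac d{1-\ln2}+220\sqrt d.
\]
\item If $1<\gamma<\frac1{\ln2}$, then there is a $C$ such that $s_\gamma(d)\le\frac d{1-\gamma\ln2}+C\sqrt d$ for all large $d$.
\item If an infinite $f$-piercing sequence exists, then $f(n)>\frac n{\ln2}-45\sqrt n$ for infinitely many $n$.
\end{enumerate}
\end{theorem}

Together, Theorems \ref{lower} and \ref{upper} give
\begin{equation}\label{both}
\frac13\le\frac1{\sqrt d}\left(s(d)-\frac d{1-\ln2}\right)\le220
\end{equation}
for all large $d$. We have not optimized the two constants, and we do not know whether the middle expression in (\ref{both}) has a limit.

Two of our ingredients come from de Bruijn and Erd\H{o}s \cite{BE}, who asked how short all of the gaps in a sequence can be kept (see \cite{BBF} for finite versions of their results). One is a logarithmic subdivision of an interval. The other is a count of the gaps that are split while the number of points doubles. Both were applied to the problem of Steinhaus in \cite{An}. That paper also contains the observation that a piercing sequence can have long gaps only near fractions with small denominators. Lemma \ref{total} below bounds the total length gained from such gaps, and Lemma \ref{main} shows that a gain of this order can be attained.

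In Section \ref{sets} we restate the problem in terms of nested sets. Section \ref{construct} describes the construction and states the lemma that controls its size, and that lemma is proved in Section \ref{proofmain}. We deduce Theorem \ref{lower} in Section \ref{choose}. Theorem \ref{upper} is proved in Section \ref{ub}.

\section{Nested sets}\label{sets}

An $f$-piercing sequence of order $N$ exists if and only if there are sets
\begin{equation}\label{nested}
P_1\subseteq P_2\subseteq\dots\subseteq P_N\subseteq[0,1)
\end{equation}
such that $|P_n|\le f(n)$ and $P_n$ meets every $n$-cell. Given a sequence, take $P_n=\{x_1,\dots,x_{f(n)}\}$. Given the sets, list the points of $P_1$, then those of $P_2\setminus P_1$, and so on, and add arbitrary terms at the end if needed. The same equivalence holds for infinite sequences.

An open interval $(a,b)\subseteq(0,1)$ contains a $j$-cell if and only if there is an integer $i$ with
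\begin{equation}\label{contain}
ja<i\le jb-1.
\end{equation}
We call $(a,b)$ \emph{$n$-free} if it contains no $j$-cell with $j\le n$. Every open interval of length less than $\frac1n$ is $n$-free. Some longer intervals are also $n$-free, and these are responsible for the square root terms. The length of an interval $I$ is denoted by $|I|$.

\section{Proof of Theorem 1.3}

\subsection{Constructing Nested Sets}\label{construct}

Fix $\gamma$ with $1\le\gamma\le\frac1{\ln2}$, put $\lambda=\gamma\ln2$, and fix $\alpha$ with $0\le\alpha\le1-\lambda$. For integers $r\ge0$ and $2^r\le m<2^{r+1}$, define
\[
A_m=\left(\alpha+\gamma\ln\frac m{2^r},\ \alpha+\gamma\ln\frac{m+1}{2^r}\right).
\]
We call $A_m$ a \emph{piece} and denote its left endpoint by $a_m$. The first piece is $A_1=(\alpha,\alpha+\lambda)$, and the point $a_{2m+1}$ splits $A_m$ into $A_{2m}$ and $A_{2m+1}$. This is the subdivision of \cite{BE}, scaled to fit in $A_1$. The lengths
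\[
|A_m|=\gamma\ln\left(1+\frac1m\right)<\frac\gamma m
\]
decrease with $m$. In particular,
\begin{equation}\label{small}
\text{if $A_m$ contains a $j$-cell, then $m<\gamma j$.}
\end{equation}

We split a piece only when a cell forces us to. Let
\[
R_n=\big(\{\alpha,\alpha+\lambda\}\cap[0,1)\big)\cup\{a_{2m+1}:A_m\text{ is not $n$-free}\}.
\]
These sets increase with $n$. We claim that $R_n$ meets every $n$-cell $K$ that meets $[\alpha,\alpha+\lambda]$. If $K\not\subseteq A_1$, then $K$ contains $\alpha$ or $\alpha+\lambda$. Otherwise, let $m$ be the largest index with $K\subseteq A_m$. The interval $K$ lies in neither $A_{2m}$ nor $A_{2m+1}$, so it contains $a_{2m+1}$. This point is in $R_n$ because $A_m$ is not $n$-free.

The remaining cells lie in $O=[0,1)\setminus[\alpha,\alpha+\lambda]$. Given $N$ and $n\le N$, let $O_n$ be the set of multiples of $\frac2N$ in $O$ if $n\le\frac N2$, and the set of multiples of $\frac1N$ in $O$ if $n>\frac N2$. A half-open interval of length at least $t$ contains a multiple of $t$, so $O_n$ meets every $n$-cell contained in $O$. Thus the sets
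\[
P_n=R_n\cup O_n\qquad(1\le n\le N)
\]
are nested, and $P_n$ meets every $n$-cell.

For example, take $\gamma=1$, $\alpha=0$ and $N=6$. Each $P_n$ is then contained in the first $n+2$ terms of
\[
0,\quad\ln2,\quad\tfrac56,\quad\ln\tfrac32,\quad\ln\tfrac54,\quad\ln\tfrac74,\quad\ln\tfrac98,\quad\ln\tfrac{11}8,
\]
so this sequence is $(n+2)$-piercing of order 6.

Let $h(n)$ be the number of indices $m<\gamma n$ for which $A_m$ is $n$-free. By (\ref{small}),
\begin{equation}\label{size}
|R_n|\le2+(\lceil\gamma n\rceil-1)-h(n).
\end{equation}
The leading terms in Theorem \ref{lower} need only $h(n)\ge0$. The square root terms come from the next lemma.

\begin{lemma}\label{main}
Let $\alpha=\frac{1-\lambda}2$. There is a $\delta=\delta(\gamma)>0$ such that $h(n)\ge\delta\sqrt n$ for all large $n$. We may take $\delta=0.09$ when $\gamma=1$, and $\delta=0.51$ when $\gamma=\frac1{\ln2}$.
\end{lemma}

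\subsection{Proof of Lemma 3.1}\label{proofmain}

Throughout this subsection $\alpha=\frac{1-\lambda}2$. For positive integers $u<v$, we call the set of indices $[u,v)$ a \emph{run} if
\[
a_{m+1}\equiv a_m+|A_m|\pmod1
\]
whenever $m$ and $m+1$ both belong to it. If no power of 2 lies strictly between $u$ and $v$, then $[u,v)$ is a run. If $\lambda=1$, then $a_m\equiv\log_2m\pmod 1$, so every $[u,v)$ is a run.

\begin{lemma}\label{one}
Let $[u,v)$ be a run, let $j$ be a positive integer, and suppose that
\[
\epsilon_j:=\sum_{m=u}^{v-1}\max\{j|A_m|-1,\,0\}\le1.
\]
Then at most one piece $A_m$ with $u\le m<v$ contains a $j$-cell. If one does, then $(ja_u,\,ja_u+\epsilon_j]$ contains an integer.
\end{lemma}

\begin{proof}
Define $z_u=ja_u$ and $z_{m+1}=z_m+j|A_m|-1$ for $u\le m<v$. Since $[u,v)$ is a run, $z_m\equiv ja_m\pmod1$ for $u\le m<v$. By (\ref{contain}), if $A_m$ contains a $j$-cell, then $z_m<z_{m+1}$ and $(z_m,z_{m+1}]$ contains an integer.

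The differences $z_{m+1}-z_m$ decrease with $m$, so the positive ones come first. The intervals $(z_m,z_{m+1}]$ with $z_m<z_{m+1}$ therefore partition $(z_u,z_u+\epsilon_j]$. As $\epsilon_j\le1$, this interval contains at most one integer.
\end{proof}

\begin{lemma}\label{run}
Let $[u,v)$ be a run with $v\le\lceil\gamma n\rceil$. Put $w=\gamma n-u$ and $\epsilon=\frac{(w+1)^2}{2u}$.
\begin{enumerate}[(a)]
\item If $\epsilon\le1$, then $h(n)\ge v-u-\frac w\gamma-1$.
\item If $\gamma=1$ and $\epsilon\le\alpha$, then $h(n)\ge v-u-\frac w2-1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Call $j\le n$ \emph{active} if some piece $A_m$ with $u\le m<v$ contains a $j$-cell. For every $j\le n$,
\[
\epsilon_j\le\sum_{u\le m<\gamma n}\frac{\gamma n-m}m\le\frac{(w+1)^2}{2u}=\epsilon.
\]
By Lemma \ref{one}, each active $j$ accounts for exactly one piece. Hence $h(n)$ is at least $v-u$ minus the number of active $j$. By (\ref{small}), every active $j$ lies in $(n-\frac w\gamma,n]$, which contains $\lceil w/\gamma\rceil$ integers. This proves (a).

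For (b), suppose that $j$ and $j+1$ are both active. Lemma \ref{one} gives integers $i$ and $i'$ such that $i-ja_u$ and $i'-(j+1)a_u$ both lie in $(0,\epsilon]$. Subtracting, we get $|i'-i-a_u|<\epsilon\le\alpha$. This is impossible because $\alpha\le a_u<1-\alpha$. So no two consecutive integers are active, and there are at most $\frac w2+1$ active $j$.
\end{proof}

\bigskip

We now apply Lemma \ref{run} to the indices just below $\gamma n$. Choose $\beta$ and $\kappa$ from the following table.
\begin{center}
\begin{tabular}{|c|c|c|c|}\hline
 & $\gamma=1$ & $1<\gamma<1/\ln2$ & $\gamma=1/\ln2$\\ \hline
$\beta$ & $0.55$ & $1$ & $5/3$\\ \hline
$\kappa$ & $1/2$ & $1-1/\gamma$ & $1-\ln2$\\ \hline
\end{tabular}
\end{center}
Let $u=\lceil\gamma n-\beta\sqrt n\rceil$ and $v=\lceil\gamma n\rceil$. For any run $[u',v')\subseteq[u,v)$, the number $\epsilon$ of Lemma \ref{run} is at most $\frac{\beta^2}{2\gamma}+o(1)$. When $\gamma=1$ we have $\frac{\beta^2}2=0.15125<\alpha=0.1534\ldots$, and in the other two cases $\frac{\beta^2}{2\gamma}<0.97$. So for large $n$, every such run satisfies
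\begin{equation}\label{runbound}
h(n)\ge v'-u'-(1-\kappa)(\gamma n-u')-1.
\end{equation}

If $[u,v)$ is itself a run, then (\ref{runbound}) gives $h(n)\ge\kappa\beta\sqrt n-O(1)$. This always happens when $\gamma=\frac1{\ln2}$, and in that case $\kappa\beta=0.511\ldots>0.51$.

If $[u,v)$ is not a run and $n$ is large, then exactly one power of 2, say $t$, lies strictly between $u$ and $v$. Put $y=\gamma n-t$. Applying (\ref{runbound}) to the runs $[t,v)$ and $[u,t)$ gives
\[
h(n)\ge\kappa y-O(1)\qquad\text{and}\qquad h(n)\ge\kappa\beta\sqrt n-y-O(1).
\]
Adding $\kappa$ times the second inequality to the first eliminates $y$. Whether or not $[u,v)$ is a run, we therefore have
\[
h(n)\ge\frac{\kappa^2\beta}{1+\kappa}\sqrt n-O(1).
\]
The coefficient is positive, and for $\gamma=1$ it equals $\frac{0.55}6>0.09$. Lemma \ref{main} follows.

\subsection{Choosing Parameters}\label{choose}

For the first statement of (i), take $\gamma=1$, $\alpha=0$ and $N=\lfloor\frac d{1-\ln2}\rfloor$. The multiples of $\frac1N$ in $O=(\ln2,1)$ are the numbers $1-\frac iN$ with $0<i<(1-\ln2)N$, so there are at most $d-1$ of them. By (\ref{size}), $|P_n|\le(n+1)+(d-1)=n+d$ for all $n\le N$. Thus $s(d)\ge N$.

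For the rest of (i) and for (ii), let $1\le\gamma<\frac1{\ln2}$ and $\alpha=\frac{1-\lambda}2$. Let $\delta$ be given by Lemma \ref{main}, fix $c$ with
\begin{equation}\label{cchoice}
0<c<\frac\delta{\sqrt2\,(1-\lambda)^{3/2}},
\end{equation}
and put $N=\lceil\frac d{1-\lambda}+c\sqrt d\rceil$. The set $O$ consists of two intervals of total length $1-\lambda$. For $n\le\frac N2$, inequality (\ref{size}) gives
\[
|P_n|\le\lfloor\gamma n\rfloor+\frac{(1-\lambda)N}2+4,
\]
which is at most $\lfloor\gamma n\rfloor+d$ when $d$ is large. For $\frac N2<n\le N$ we have $n>\frac d{2(1-\lambda)}$. So for large $d$, Lemma \ref{main} gives
\begin{align*}
|P_n|&\le\lfloor\gamma n\rfloor-\delta\sqrt n+(1-\lambda)N+4\\
&\le\lfloor\gamma n\rfloor+d+\left((1-\lambda)c-\frac\delta{\sqrt{2(1-\lambda)}}\right)\sqrt d+5.
\end{align*}
The coefficient of $\sqrt d$ is negative by (\ref{cchoice}). Hence $|P_n|\le\lfloor\gamma n\rfloor+d$ for all $n\le N$, and $s_\gamma(d)\ge N$ for large $d$. When $\gamma=1$ and $\delta=0.09$, the right side of (\ref{cchoice}) is $0.374\ldots$, so we may take $c=\frac13$.

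For (iii), take $\gamma=\frac1{\ln2}$ and $\alpha=0$. Now $O$ is empty, so the sets $R_1\subseteq R_2\subseteq\cdots$ define an infinite $f$-piercing sequence with $f(n)=|R_n|$. By (\ref{size}) and Lemma \ref{main},
\[
f(n)\le\frac n{\ln2}-0.51\sqrt n+2\le\frac n{\ln2}-\frac12\sqrt n
\]
for all large $n$. This proves Theorem \ref{lower}.

\section{Proof of Theorem 1.4}\label{ub}

We start with a weighted form of the count in \cite{BE}. Suppose that there is an $f$-piercing sequence of order at least $2M$, where $M\ge1$, and let $P_1\subseteq\dots\subseteq P_{2M}$ be as in (\ref{nested}). A \emph{gap} of $P_n$ is a component of $(0,1)\setminus P_n$. Every gap of $P_n$ is $n$-free, and the number $g_n$ of these gaps is at most $f(n)+1$.

Let $\mathcal G$ be the set of gaps of $P_M$. For $G\in\mathcal G$, let $T(G)$ be the largest $n\le2M$ such that $G$ is a gap of $P_n$. Then $M\le T(G)\le2M$, and $G$ is $T(G)$-free. If $T(G)<n\le 2M$, then $G$ contains at least two gaps of $P_n$. Hence
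\begin{equation}\label{split}
|\{G\in\mathcal G:T(G)<n\}|\le g_n-g_M\qquad(M<n\le2M).
\end{equation}
We also have
\[
\frac1{T(G)}=\frac1{2M}+\sum_{n=T(G)+1}^{2M}\frac1{n(n-1)}\qquad\text{and}\qquad\sum_{n=M+1}^{2M}\frac1{n(n-1)}=\frac1{2M}.
\]
When we sum the first identity over $\mathcal G$ and use (\ref{split}), the terms involving $g_M$ cancel:
\begin{equation}\label{count}
\sum_{G\in\mathcal G}\frac1{T(G)}\le\frac{g_M}{2M}+\sum_{n=M+1}^{2M}\frac{g_n-g_M}{n(n-1)}\le\sum_{n=M+1}^{2M}\frac{f(n)+1}{n(n-1)}.
\end{equation}

The lengths of the gaps add up to 1, so it remains to compare $|G|$ with $1/T(G)$. Define the \emph{excess} of $G$ by
\[
e(G)=|G|-\frac1{T(G)}.
\]
We first bound the excess of one interval in terms of a rational approximation to its left endpoint.

\begin{lemma}\label{single}
Let $(a,b)\subseteq(0,1)$ be $T$-free. Let $p$ and $q\ge1$ be coprime integers with $|a-\frac pq|\le\frac1{q^2}$. Then
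\[
b-a-\frac1T<\frac2{qT}+\frac{2q}{T^2}.
\]
\end{lemma}

\begin{proof}
Put $\ell=b-a$. If $\ell\ge\frac2T$, then $i=\lfloor Ta\rfloor+1$ satisfies (\ref{contain}) with $j=T$. So $\ell<\frac2T$, which proves the lemma when $q\ge T$.

Assume that $q<T$. For $t=0,1,\dots,q-1$, write
\[
-(T-t)a=-Ta+\frac{tp}q+t\left(a-\frac pq\right).
\]
The numbers $t(a-\frac pq)$ all lie in one interval $[\eta,\eta+\frac1q]$, and $\frac{tp}q$ runs through all multiples of $\frac1q$ modulo 1. Choose $t$ so that $-Ta+\frac{tp}q+\eta$ is congruent modulo 1 to a number in $(0,\frac1q]$, and put $j=T-t$. Then there is an integer $i$ with
\[
0<i-ja\le\frac2q.
\]
Since $1\le j\le T$, condition (\ref{contain}) fails, so $jb<i+1$. Therefore $j\ell<1+\frac2q$, and
\[
T\ell=j\ell+t\ell<1+\frac2q+\frac{2q}T.
\]
Dividing by $T$ gives the result.
\end{proof}

Lemma \ref{single} is strongest when $q$ is close to $\sqrt T$. The next proof shows that few gaps lack an approximation of about this size. We use Dirichlet's theorem in the following form: for real numbers $a$ and $Q\ge1$, there are coprime integers $p$ and $q$ with $1\le q\le Q$ and $|qa-p|<\frac1Q$.

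\begin{lemma}\label{total}
We have $\displaystyle\sum_{G\in\mathcal G}e(G)\le\frac{26}{\sqrt M}$.
\end{lemma}

\begin{proof}
For $x\ge0$, let $E(x)$ be the number of $G\in\mathcal G$ with $e(G)>x$. The gaps with positive excess are disjoint and have length greater than $\frac1{2M}$. Hence $E(x)\le2M$, and the left endpoints of these gaps are more than $\frac1{2M}$ apart on the circle $\mathbb R/\mathbb Z$.

Let $x\ge x_0:=6M^{-3/2}$, and put
\[
Q=\frac{xM^2}4\ge1\qquad\text{and}\qquad Q'=\frac4{xM}.
\]
Suppose that $G=(a,b)$ has $e(G)>x$. Take $p$ and $q$ from Dirichlet's theorem, so that $|a-\frac pq|<\frac1{qQ}\le\frac1{q^2}$. Since $T(G)\ge M$ and $q\le Q$, Lemma \ref{single} gives
\[
x<\frac2{qM}+\frac{2q}{M^2}\le\frac2{qM}+\frac x2.
\]
It follows that $q<Q'$.

For a fixed $q$, the points $a$ for which $qa$ is within $\frac1Q$ of an integer are covered by $q$ arcs of length $\frac2{qQ}$. Each arc contains at most $\frac{4M}{qQ}+1$ left endpoints of gaps with positive excess. Summing over $1\le q<Q'$,
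\[
E(x)\le\sum_{1\le q<Q'}\left(\frac{4M}Q+q\right)\le\frac{4MQ'}Q+(Q')^2=\frac{80}{x^2M^2}.
\]
Consequently,
\[
\sum_{G\in\mathcal G}e(G)\le\int_0^\infty E(x)\,dx\le2Mx_0+\frac{80}{x_0M^2}=\frac{12+40/3}{\sqrt M}<\frac{26}{\sqrt M}.
\]
\end{proof}

Since $\sum_{G\in\mathcal G}|G|=1$, inequality (\ref{count}) and Lemma \ref{total} show that
\begin{equation}\label{key}
\sum_{n=M+1}^{2M}\frac{f(n)+1}{n(n-1)}\ge1-\frac{26}{\sqrt M}
\end{equation}
whenever an $f$-piercing sequence of order at least $2M$ exists. All three parts of the theorem follow from (\ref{key}) and the estimate
\begin{equation}\label{harmonic}
\sum_{n=M+1}^{2M}\frac1{n-1}=\frac1{2M}+\sum_{n=M+1}^{2M}\frac1n\le\frac1{2M}+\ln2.
\end{equation}

For (i) and (ii), let $1\le\gamma<\frac1{\ln2}$, $\lambda=\gamma\ln2$ and $f(n)=\lfloor\gamma n\rfloor+d$. Suppose that there is an $f$-piercing sequence of order $N\ge2$, and take $M=\lfloor N/2\rfloor$. By (\ref{key}) and (\ref{harmonic}),
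\[
\lambda+\frac{\gamma+d+1}{2M}\ge1-\frac{26}{\sqrt M},
\]
that is,
\begin{equation}\label{final}
2M(1-\lambda)\le d+\gamma+1+52\sqrt M.
\end{equation}
This implies that $\sqrt M\le(1+o(1))\sqrt{\frac d{2(1-\lambda)}}$ as $d\to\infty$. Substituting this back into (\ref{final}) gives
\[
N\le2M+1\le\frac d{1-\lambda}+\frac{52+o(1)}{\sqrt2\,(1-\lambda)^{3/2}}\sqrt d.
\]
This proves (ii). For $\gamma=1$ the coefficient of $\sqrt d$ tends to $216.3\ldots$, which proves (i).

For (iii), suppose that an infinite $f$-piercing sequence exists and that $f(n)\le\frac n{\ln2}-45\sqrt n$ for all large $n$. By (\ref{harmonic}), the left side of (\ref{key}) is at most
\[
1+O\left(\frac1M\right)-45\sum_{n=M+1}^{2M}n^{-3/2}=1-\frac{45(2-\sqrt2)+o(1)}{\sqrt M}.
\]
Since $45(2-\sqrt2)=26.36\ldots>26$, this contradicts (\ref{key}) for large $M$. The proof of Theorem \ref{upper} is complete.

\end{document}
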